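\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\dist}{dist}

\title{The asymptotically sharp constant in a problem of Pichorides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest norm, from the analytic Hardy space $H^p_A(\T)$ to $L^p(\T)$, of a Littlewood--Paley square function formed with a lacunary sequence of ratio $\rho$ is
$$ \Big(\frac{\sqrt2}{\pi}+o(1)\Big)\frac{(\rho-1)^{1/2-1/p}}{p-1}\qquad\text{as } (p,\rho)\to(1,1), $$
and that it has this order of magnitude for all $p,\rho\in(1,2]$. On $L^p(\T)$ the correct order is $(p-1)^{-3/2}(\rho-1)^{1/2-1/p}$. These results sharpen two theorems of Bakas. For an arbitrary increasing sequence we determine the weak-type norm on $H^p_A(\T)$ up to absolute constants, and the exponent with which the strong-type norm grows as $p\to1^+$. Pichorides's bound $O((p-1)^{-1})$ holds only for finite unions of lacunary sequences, and every other sequence has norm at least $c(p-1)^{-3/2}$.
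\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Lambda=(\lambda_j)_{j\in\N_0}$ be a strictly increasing sequence of positive integers and put $\lambda_{-1}:=0$. Let $\Delta_j^{(\Lambda)}$ be the Fourier projection on $\T$ onto the frequencies $\lambda_{j-1}\le|n|<\lambda_j$. We study the square function
$$ S^{(\Lambda)}(f):=\Big(\sum_{j\in\N_0}|\Delta_j^{(\Lambda)}(f)|^2\Big)^{1/2} $$
and its norm on the analytic Hardy space,
$$ \cN_p(\Lambda):=\sup\big\{\|S^{(\Lambda)}(f)\|_{L^p(\T)}: f\in H^p_A(\T),\ \|f\|_{L^p(\T)}=1\big\}. $$
The sequence is lacunary if its ratio $\rho_\Lambda:=\inf_{j\ge0}\lambda_{j+1}/\lambda_j$ exceeds $1$.

For $\lambda_j=2^j$, Bourgain \cite{B89} found that the norm of $S^{(\Lambda)}$ on $L^p(\T)$ grows like $(p-1)^{-3/2}$ as $p\to1^+$. Pichorides \cite{P92} then proved that $\cN_p(\Lambda)$ grows only like $(p-1)^{-1}$ when $\Lambda$ is lacunary. His constant was $O((\rho_\Lambda-1)^{-2})$, and he left open its true dependence on the ratio. Bakas \cite[Theorems 1 and 2]{Bakas} showed that, for $p,\rho_\Lambda\in(1,2)$,
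\begin{equation}\label{old}
\cN_p(\Lambda)\le C_0\frac{(\rho_\Lambda-1)^{-1/2}}{p-1},\qquad
\|S^{(\Lambda)}\|_{L^p(\T)\to L^p(\T)}\le C_0\frac{(\rho_\Lambda-1)^{-1/2}}{(p-1)^{3/2}},
\end{equation}
and that the exponent $1/2$ cannot be lowered if $p$ is allowed to approach $1$ together with the ratio.

Our main result gives the correct order for every pair of parameters, and the exact constant in the limit considered by Pichorides and Bakas. For $1<\rho\le2$, let $\Gamma_\rho$ be the sequence defined by $\lambda_0=1$ and $\lambda_{j+1}=\lceil\rho\lambda_j\rceil$. Its ratio is $\rho$.

\begin{theo}\label{main}
For $p,\rho\in(1,2]$ define $C(p,\rho)$ by
$$ \sup_{\rho_\Lambda\ge\rho}\cN_p(\Lambda)=C(p,\rho)\,\frac{(\rho-1)^{1/2-1/p}}{p-1}. $$
\begin{enumerate}[\rm(i)]
\item $C(p,\rho)$ lies between two positive absolute constants.
\item $C(p,\rho)\to\sqrt2/\pi$ as $(p,\rho)\to(1,1)$, with no relation assumed between $p$ and $\rho$.
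\end{enumerate}
Both statements remain true if the supremum is replaced by $\cN_p(\Gamma_\rho)$.
\end{theo}

Thus the first estimate in \eqref{old} has the right order precisely when the product $(p-1)\log(1/(\rho-1))$ stays bounded, and the best value of its constant $C_0$ near $(1,1)$ is asymptotically $\sqrt2/\pi$. We also find the correct order in the second estimate, although not the limiting constant.

\begin{theo}\label{main2}
For all $p,\rho\in(1,2]$ one has, with absolute implied constants,
$$ \sup_{\rho_\Lambda\ge\rho}\|S^{(\Lambda)}\|_{L^p(\T)\to L^p(\T)}\sim\|S^{(\Gamma_\rho)}\|_{L^p(\T)\to L^p(\T)}\sim\frac{(\rho-1)^{1/2-1/p}}{(p-1)^{3/2}}. $$
\end{theo}

We next drop lacunarity and ask for the norm of a given sequence. For $E\subseteq\Z$ and $2\le q\le\infty$, let $K_q(E)$ be the $\Lambda(q)$ constant of $E$, that is, the least $K\in[1,\infty]$ such that $\|g\|_q\le K\|g\|_2$ for all trigonometric polynomials with spectrum in $E$. Write
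$$ E^{[k]}:=\{\lceil2^{-k}\xi\rceil:\xi\in E\},\qquad \Lambda_{(n)}:=\Lambda\cap[2^n,2^{n+1}),\qquad\sigma_\Lambda:=\sup_{n\ge0}\#\Lambda_{(n)}, $$
and set
$$ Z_q(\Lambda):=\sup_{n,k\ge0}K_q\big(\Lambda_{(n)}^{[k]}\big),\qquad
W_q(\Lambda):=\sup_{n,k\ge0}\min\{q,k+1\}\,K_q\big(\Lambda_{(n)}^{[k]}\big). $$
As usual, $p'=p/(p-1)$.

\begin{theo}\label{general}
Let $\Lambda$ be any strictly increasing sequence in $\N$.
\begin{enumerate}[\rm(i)]
\item For $1\le p\le2$ one has $\|S^{(\Lambda)}\|_{H^p_A(\T)\to L^{p,\infty}(\T)}\sim Z_{p'}(\Lambda)$.
\item For $1<p\le2$ one has
$$ W_{p'}(\Lambda)\lesssim\cN_p(\Lambda)\lesssim\min\big\{p'Z_{2p'}(\Lambda),\ W_{2p'}(\Lambda)\log p'\big\}. $$
\item For $1<p\le2$ one has $\cN_p(\Lambda)\lesssim p'Z_{p'}(\Lambda)\log^{1/p}(2\sigma_\Lambda)$.
\end{enumerate}
All these constants are absolute. Moreover, for each $p\in(1,2)$ there are lacunary sequences with $\sigma_\Lambda$ arbitrarily large and $\cN_p(\Lambda)\gtrsim_pZ_{p'}(\Lambda)\log^{1/p}(2\sigma_\Lambda)$.
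\end{theo}

The last assertion disproves the natural strong-type analogue of (i), namely $\cN_p(\Lambda)\sim W_{p'}(\Lambda)$. Part (ii) nevertheless identifies the growth exponent of every sequence:
$$ \limsup_{p\to1^+}\frac{\log\cN_p(\Lambda)}{\log p'}=\limsup_{q\to\infty}\frac{\log W_q(\Lambda)}{\log q}. $$
It also gives a converse to the theorem of Pichorides, together with a gap in the possible rates of growth.

\begin{cor}\label{gap}
If $\sigma_\Lambda<\infty$, that is, if $\Lambda$ is a finite union of lacunary sequences, then $\cN_p(\Lambda)\sim_\Lambda(p-1)^{-1}$ for $1<p\le2$. Otherwise $\cN_p(\Lambda)\gtrsim(p-1)^{-3/2}$ for all $1<p\le2$, and this order is attained by $\{2^a+2^b:a>b\ge0\}$.
\end{cor}

The closest later work is that of Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and Vitturi \cite{six}. On the real line, they dominate rough square functions by sparse operators in terms of multiscale Zygmund constants, and they show that these constants characterise weak-type modular bounds. Our $Z_q$ is their constant computed one dyadic block at a time, and Proposition \ref{weak} below is a periodic, vector-valued counterpart of a consequence of their Theorem B. Kr\'ol \cite{Krol} used their results to settle a conjecture of Hare and Klemes. His Lemma 2.3 bounds the cost of cutting each interval of a partition into $M$ pieces by $C_pM^{\alpha}$, with $1/p-1/2<\alpha<1/2$. The growth of the $L^p$ norm for certain lacunary sets of higher order was found in \cite{Bakas2}.

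The upper bound in Theorem \ref{main}(i) can also be obtained from the weak-type inequality of \cite{Bakas} by adjusting the height in the interpolation argument there. That method loses constant factors, so part (ii) needs a different one. As in \cite{P92}, we factorise $f=gh$. We cut $g$ and $h$ into long, separated frequency blocks and show that products of different blocks are negligible. Within one block, the constant is the product of three factors. The Hilbert transform contributes $2/\pi$, an averaging over the two endpoints of each interval contributes $1/\sqrt2$, and an asymptotically sharp form of Paley's inequality contributes $1$.

Section \ref{background} collects the results that we quote, and Section \ref{secweak} contains the weak-type inequality. Theorems \ref{main}, \ref{main2} and \ref{general} are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}. Section \ref{higher} treats the $d$-torus.

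\section{Notation and background}\label{background}

\subsection{Notation}
We give $\T=\mathbb R/2\pi\Z$ its normalised measure, denoted by $|\cdot|$, and write $e_n(x):=e^{inx}$. For vectors, $|\cdot|$ is the $\ell^2$ norm, and $\|\cdot\|_p$ is the norm of $L^p(\T)$ or $L^p(\T;\ell^2)$. Frequency intervals are intervals in $\Z$. The letter $C$ and the symbols $\lesssim$, $\sim$ refer to absolute constants unless we say otherwise. We shall use that $t^{1/p}\sim t$ for $1\le t\le p'$, and that, by Minkowski's inequality,
\begin{equation}\label{mink}
\Big(\sum_i\|u_i\|_p^2\Big)^{1/2}\le\|(u_i)_i\|_p\qquad(1\le p\le2).
\end{equation}
The constant $K_q(E)$ increases with $E$ and $q$, and is unchanged by translations and integer dilations. It satisfies $K_q(\bigcup_iE_i)^2\le\sum_iK_q(E_i)^2$ and, for $E\neq\emptyset$, $K_q(E)\le(\#E)^{1/2-1/q}$.

\subsection{Multipliers}
The operator with symbol $m$ is $T_m$, and $P_E:=T_{\chi_E}$. If $\partial m(n):=m(n+1)-m(n)$, then
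\begin{equation}\label{comm}
T_m(e_1u)-e_1T_mu=e_1T_{\partial m}u.
\end{equation}
For $1<p\le2$, the Hilbert transform has norm $\cot(\pi/2p')\le2p'/\pi$ on real $L^p(\T)$, by \cite{P72}. By the Marcinkiewicz--Zygmund theorem it has the same norm on $L^p(\T;\ell^2)$. Hence the symbol $s:=2\chi_{\N_0}-1$ satisfies
\begin{equation}\label{hilbert}
\|T_su\|_p\le(1+2p'/\pi)\|u\|_p\qquad(u\in L^p(\T;\ell^2)).
\end{equation}

\subsection{Square functions}
A set $E\subseteq\Z$ determines a partition $\cI(E)$ of $\Z$. It consists of the intervals $[\xi,\xi')$ between consecutive points of $E$ and of at most two unbounded intervals. Put
$$ S_Ef:=\Big(\sum_{I\in\cI(E)}|P_If|^2\Big)^{1/2}. $$
Then $S^{(\Lambda)}(f)=S_\Lambda f$ for analytic $f$. The theorems of Rubio de Francia \cite{RdF} and Bourgain (see \cite{B85} and \cite[(3.2)]{B89}) state that, for all $E$ and all trigonometric polynomials $f$,
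\begin{equation}\label{rdf}
\|S_Ef\|_r\lesssim\|f\|_r\quad(2\le r\le4),\qquad\|f\|_p\lesssim\|S_Ef\|_p\quad(1\le p\le2).
\end{equation}
Applying the second inequality, for a set $E'$, to $\sum_{I\in\cI(E)}\pm P_If$ and using Khintchine's inequality, we get
\begin{equation}\label{refine}
\|S_Ef\|_p\lesssim\|S_{E'}f\|_p\qquad(E\subseteq E',\ 1\le p\le2).
\end{equation}

Let $\mathcal G$ be a family of disjoint sets, each a union of some of the blocks $\{0\}$ and $[2^n,2^{n+1})$. For $1\le p\le2$ and analytic polynomials $g$,
\begin{equation}\label{LP}
\Big(\sum_{G\in\mathcal G}\|P_Gg\|_{2p}^{2p}\Big)^{1/2p}\le\|(P_Gg)_{G\in\mathcal G}\|_{2p}\le C^{1/p'}\|g\|_{2p}.
\end{equation}
This follows by interpolation between Parseval's identity and the Littlewood--Paley theorem in $L^4(\T)$. We also use the classical maximal inequality \cite[Chapter XV]{Z}
\begin{equation}\label{max}
\big\|\sup_n|P_{[0,2^n)}g|\big\|_r\lesssim\|g\|_r\qquad(2\le r\le4).
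\end{equation}

For lower bounds we use the function
$$ V_Ef:=\Big(\sum_{[\xi,\xi')\in\cI(E)}\big|\widehat f(\xi-1)e_\xi-\widehat f(\xi'-1)e_{\xi'}\big|^2\Big)^{1/2}, $$
in which terms coming from infinite endpoints are read as $0$. By \eqref{comm},
\begin{equation}\label{V}
V_Ef(x)\le|x|\,S_Ef(x)+S_E\big((1-e_1)f\big)(x)\qquad(|x|\le\pi).
\end{equation}

\subsection{Hardy spaces}
Every $f\in H^p_A(\T)$ is a product $gh$ with $g,h\in H^{2p}_A(\T)$ and $|g|=|h|=|f|^{1/2}$. This gives a classical interpolation device; compare \cite[Chapter XII]{Z}.

\begin{lemma}\label{interp}
Let $T$ be linear, with norm at most $M_1$ from $H^1_A(\T)$ to $L^1(\T;\ell^2)$ and at most $1$ from $H^2_A(\T)$ to $L^2(\T;\ell^2)$. Then $\|Tf\|_p\le C^{1/p'}M_1^{2/p-1}\|f\|_p$ for $f\in H^p_A(\T)$ and $1\le p\le2$.
\end{lemma}

\begin{proof}
The bilinear map $(g,h)\mapsto T(P_{\N_0}g\cdot P_{\N_0}h)$ has norm at most $M_1$ from $L^2\times L^2$ to $L^1$, and at most $C$ from $L^4\times L^4$ to $L^2$. Apply the bilinear Riesz--Thorin theorem with parameter $2/p'$, and factorise $f$.
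\end{proof}

Let $\omega_0:=1+e_1$. For $n\ge1$, let $\widehat\omega_n$ equal $1$ at $2^n$, vanish outside $(2^{n-1},2^{n+1})$, and be affine on $[2^{n-1},2^n]$ and on $[2^n,2^{n+1}]$. Then $\sum_n\widehat\omega_n=\chi_{\N_0}$ and $\|\omega_n\|_1\lesssim1$. Whenever $|\varepsilon_n|\le1$,
\begin{equation}\label{stein}
\Big\|\sum_n\varepsilon_n\,\omega_n*f\Big\|_p\lesssim\|f\|_p\qquad(f\in H^p_A(\T),\ 1\le p\le2).
\end{equation}
For $p=1$ this is Stein's multiplier theorem; see \cite[Theorem (1.20)]{CW}. Lemma \ref{interp} gives the remaining cases.

\section{A vector-valued weak-type inequality}\label{secweak}

Fix finitely many sets $E_i\subseteq\Z$. For $f=(f_i)_i$ put
$$ \bS f:=\Big(\sum_i(S_{E_i}f_i)^2\Big)^{1/2},\qquad\mathbf Z_q:=\max_i\sup_{k\ge0}K_q(E_i^{[k]}). $$
Clearly $\|\bS f\|_2=\|f\|_2$. We also have $\|\bS f\|_3\lesssim\|f\|_3$. Indeed, for polynomials $f_i$ we can choose $N_i$ so that the spectra of the functions $e_{N_i}f_i$ lie in disjoint intervals. Then $\bS f=S_E(\sum_i\pm e_{N_i}f_i)$ for a suitable $E$ and all signs, so \eqref{rdf} and Khintchine's inequality apply.

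\begin{prop}\label{weak}
If $1\le p\le2$ and $f\in L^2(\T;\ell^2)$, then $\|\bS f\|_{L^{p,\infty}(\T)}\lesssim\mathbf Z_{p'}\|f\|_p$.
\end{prop}

The proof uses a multi-frequency Calder\'on--Zygmund decomposition, an idea of Nazarov, Oberlin and Thiele \cite{NOT} that was combined with $\Lambda(q)$ constants in \cite{six}. The tails are controlled by weighted $L^2$ estimates, as in \cite{CW,TW}.

For symbols $m_i:\Z\to\ell^2$ write $m=(m_i)_i$ and $T_mu:=(T_{m_i}u_i)_i$. We call $m$ \emph{$k$-localised} if $|m_i|\lesssim1$ and $m_i(n)=0$ whenever $\dist(n,E_i)>2^k$. For an arc $Q$ with centre $c_Q$, put
$$ \beta_Q(x):=\frac{e^{ix}-e^{ic_Q}}{\pi|Q|},\qquad w_Q:=(1+|\beta_Q|)^{-2}. $$
Note that $|\beta_Q|\le1$ on $Q$.

\begin{lemma}\label{local}
Let $1\le p\le2$, let $m$ be $k$-localised, and let $K:=\max_iK_{p'}(E_i^{[k]})$. If $u$ is supported in an arc $Q$ with $|Q|=2^{-k}$, then
$$ \|T_mu\|_2\lesssim K|Q|^{1/2-1/p}\|u\|_p. $$
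If $2^k\partial m$ is also $k$-localised, then the same bound holds for $\|w_Q^{-1/2}T_mu\|_2$, and $\|T_mf\|_p\lesssim K\|f\|_p$ for all $f$.
\end{lemma}

\begin{proof}
If $g$ is a polynomial with spectrum in $a+2^kE_i^{[k]}$, then $|g|$ has period $2\pi2^{-k}$, so $\|g\chi_Q\|_{p'}\le K|Q|^{1/p'}\|g\|_2$. By duality,
$$ \sum_{n\in a+2^kE_i^{[k]}}|\widehat{u_i}(n)|^2\le K^2|Q|^{2/p'}\|u_i\|_p^2. $$
These sets, for $|a|\le2^{k+1}$, cover the support of $m_i$. Summing over $a$ and $i$ and using \eqref{mink} proves the first claim. By \eqref{comm},
\begin{equation}\label{beta}
\beta_QT_mu=T_m(\beta_Qu)-\pi^{-1}e_1T_{2^k\partial m}u,
\end{equation}
and the weighted bound follows. Finally, partition $\T$ into arcs $Q$ of measure $2^{-k}$. Since $\int w_Q\lesssim|Q|$ and $\sum_Qw_Q\lesssim1$, the weighted bound and H\"older's inequality give
$$ |\langle T_mf,h\rangle|\lesssim K\sum_Q\|f\chi_Q\|_p\,\|hw_Q^{1/p'}\|_{p'}\lesssim K\|f\|_p\|h\|_{p'}. \qedhere $$
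\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Put $Z:=\mathbf Z_{p'}\geq1$ and $\mu:=Z^p\|f\|_p^p$. By homogeneity it suffices to prove that $|\{\bS f>1\}|\lesssim\mu$, and we may assume that $\mu<1$. Let $Q$ run over the maximal dyadic arcs with $Z^p\int_Q|f|^p>|Q|$, and let $\Omega$ be their union. Then
$$ |\Omega|\le\mu,\qquad Z\|f\chi_Q\|_p\le(2|Q|)^{1/p},\qquad\|f\chi_{\T\setminus\Omega}\|_2^2\le\mu. $$
For $|Q|=2^{-k}$ define
$$ \theta_i(n):=\big(1-2^{-k}\dist(n,E_i)\big)_+,\qquad g_Q:=T_\theta(f\chi_Q),\qquad b_Q:=f\chi_Q-g_Q. $$
Lemma \ref{local} gives $\|w_Q^{-1/2}g_Q\|_2\lesssim|Q|^{1/2}$. If $\mathcal M$ is the Hardy--Littlewood maximal operator, Kolmogorov's inequality yields
$$ \sum_Q|\langle g_Q,h\rangle|\lesssim\int_\Omega\big(\mathcal M(|h|^2)\big)^{1/2}\lesssim|\Omega|^{1/2}\|h\|_2. $$
The same holds for every subfamily of arcs. Thus $\sum_Qg_Q$ converges in $L^2$ and has norm $O(\mu^{1/2})$.

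Next, $\bS b_Q=|T_m(f\chi_Q)|$, where $m_i:=(\chi_I(1-\theta_i))_{I\in\cI(E_i)}$. Since $\theta_i=1$ on $E_i$, we have $\partial m_i=(-\chi_I\partial\theta_i)_I$. Hence $2^k\partial m$ is $k$-localised. Put $u_l:=\beta_Q^lf\chi_Q$. By \eqref{beta} and Lemma \ref{local},
$$ \beta_QT_mu_l=T_mu_{l+1}+R_l,\qquad\|R_l\|_2\lesssim|Q|^{1/2}. $$
Also $\|T_mu_l\|_2\le\|f\|_2$ for all $l$. Therefore $T_mu_0=\sum_{l\ge0}\beta_Q^{-l-1}R_l$ outside the arc $Q^*:=\{|\beta_Q|<2\}$, and the Cauchy--Schwarz inequality gives $\int_{\T\setminus Q^*}\bS b_Q\lesssim|Q|$. We conclude that
$$ |\{\bS f>1\}|\le4\Big\|f\chi_{\T\setminus\Omega}+\sum_Qg_Q\Big\|_2^2+\sum_Q|Q^*|+2\sum_Q\int_{\T\setminus Q^*}\bS b_Q\lesssim\mu. \qedhere $$
\end{proof}

Let $1\le r<p\le2$, let $v\in\{2,3\}$ with $v>p$, and let $t>0$. To estimate $|\{\bS f>\alpha\}|$, split $f$ according to whether $|f|>t\alpha$. Use Proposition \ref{weak} in $L^r$ for the large part and the $L^v$ bound for the small part. Integration against $p\alpha^{p-1}d\alpha$ gives
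\begin{equation}\label{marc}
\|\bS f\|_p^p\lesssim\Big(\frac{\mathbf Z_{r'}^r\,t^{r-p}}{p-r}+\frac{t^{v-p}}{v-p}\Big)\|f\|_p^p.
\end{equation}
In particular, if $\#E_i\le M$ for all $i$, where $M\ge1$, then
\begin{equation}\label{count}
\|\bS f\|_p\lesssim p'M^{1/p-1/2}\|f\|_p\qquad(1<p\le2).
\end{equation}
For $p\le3/2$ this is \eqref{marc} with $r=1$, $v=2$ and $t=M^{1/2}\geq\mathbf Z_\infty$. The other cases follow from the Riesz--Thorin theorem between $3/2$ and $2$.

The next lemma transfers such bounds to Hardy spaces.

\begin{lemma}\label{reduce}
Let $E\subseteq\N$ and $E_n:=E\cap[2^{n-1},2^{n+1})$. For an analytic polynomial $f$, put $f_n:=\omega_n*f$. Then
$$ S_Ef\le G+2\Big(\sum_n(S_{E_n}f_n)^2\Big)^{1/2}, $$
where $\|G\|_p+\|(f_n)_n\|_p\lesssim\|f\|_p$ for $1\le p\le2$.
\end{lemma}

\begin{proof}
For $I\in\cI(E)$ let $A_I$ be the set of $n$ for which $\widehat\omega_n$ is supported in $I$. The support of $\widehat\omega_n$ meets $I$ for at most four other values of $n$. Since $S_Ef_n=S_{E_n}f_n$, the pointwise bound holds with $G:=(\sum_I|\sum_{n\in A_I}f_n|^2)^{1/2}$. The sets $A_I$ are disjoint, so the norm bounds follow from \eqref{stein} and Khintchine's inequality.
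\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

Throughout this section,
$$ \delta:=\rho-1,\qquad B:=p'\delta^{1/2-1/p}. $$
The symbol $o(1)$ denotes a quantity that tends to $0$ as $(p,\rho)\to(1,1)$, uniformly over all functions and all sequences with $\rho_\Lambda\ge\rho$. In this limit $p'=(1+o(1))/(p-1)$ and $p'=o(1)B$.

\subsection{The order of magnitude}
Lemma \ref{reduce} and \eqref{count} show that, for every non-empty $E\subseteq\N$,
\begin{equation}\label{order}
\|S_Ef\|_p\lesssim p'\sigma_E^{1/p-1/2}\|f\|_p\qquad(f\in H^p_A(\T),\ 1<p\le2).
\end{equation}
If $\rho_\Lambda\ge\rho$, then $\sigma_\Lambda\le1+1/\delta$, and so $\cN_p(\Lambda)\lesssim B$.

For the lower bound we follow \cite{B89,Bakas}. Take $\Lambda=\Gamma_\rho$. Let $\widehat f$ be the trapezoid that equals $1$ on $[N,8N]$ and vanishes outside $(0,9N)$, so that $\|f\|_p\lesssim N^{1/p'}$. Let $N$ be large in terms of $p$ and $\rho$. Then $[N,8N]$ contains $\gtrsim1/\delta$ intervals of $\cI(\Lambda)$. Each such $I$ has length $\ell\ge\delta N$, and
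$$ \|P_If\|_p=\Big\|\frac{\sin(\ell x/2)}{\sin(x/2)}\Big\|_p\gtrsim p'\ell^{1/p'}. $$
By \eqref{mink}, $\cN_p(\Gamma_\rho)\gtrsim\delta^{-1/2}p'\delta^{1/p'}=B$. This proves (i).

\subsection{An asymptotically sharp form of Paley's inequality}
Paley's argument \cite{Paley} gives the next lemma up to a constant factor. We need the leading constant $1$, which matches Carleman's inequality $\sum_n|\widehat f(n)|^2/(n+1)\le\|f\|_1^2$; see \cite{Carleman}.

\begin{lemma}\label{paley}
Let $0<\delta\le1$, and let $\mu_j$ be positive integers with $\mu_{j+1}\ge(1+\delta)\mu_j$. Then
$$ \sum_j|\widehat f(\mu_j)|^2\le\frac{1+C\sqrt\delta}{\delta}\,\|f\|_1^2\qquad(f\in H^1_A(\T)). $$
\end{lemma}

\begin{proof}
Let $f=gh$ with $\|g\|_2=\|h\|_2=1$, and put $a_k:=|\widehat g(k)|$, $b_l:=|\widehat h(l)|$ and $\eta:=\sqrt\delta/2$. Fix $\mu\in\N$ and let $w:=\eta\mu$. Then
$$ w|\widehat f(\mu)|\le\int_{-w/2}^{\mu+w/2}\sum_{|k-t|<w/2}a_kb_{\mu-k}\,dt. $$
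The Cauchy--Schwarz inequality, applied to the sum and to the integral, gives
\begin{align*}
w^2|\widehat f(\mu)|^2&\le(\mu+w)\int_{\mathbb R}\Big(\sum_{|k-t|<w/2}a_k^2\Big)\Big(\sum_{|\mu-l-t|<w/2}b_l^2\Big)dt\\
&=(\mu+w)\sum_{k,l}a_k^2b_l^2\,(w-|k+l-\mu|)_+.
\end{align*}
With $\tau(t):=(1-|t-1|/\eta)_+$, this reads
$$ |\widehat f(\mu)|^2\le(1+\eta^{-1})\sum_{k,l}a_k^2b_l^2\,\tau\big((k+l)/\mu\big). $$
For $n\ge1$, the logarithms of the points $n/\mu_j$ are separated by $\log(1+\delta)$. Since $\tau$ is unimodal,
$$ \sum_j\tau(n/\mu_j)\le1+\frac1{\log(1+\delta)}\int_0^\infty\tau(t)\frac{dt}t\le1+\frac{\eta}{(1-\eta)\log(1+\delta)}. $$
For $n=0$ the sum vanishes. Multiplying by $1+\eta^{-1}$ gives the stated constant.
\end{proof}

\subsection{Functions with spectrum in one block}

\begin{lemma}\label{block}
Fix $R\ge2$. If $\rho_\Lambda\ge\rho$, $N\in\N$, and $f$ has spectrum in $[N,RN]$, then
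$$ \|S_\Lambda f\|_p\le\big(\sqrt2/\pi+o(1)\big)B\|f\|_p. $$
The term $o(1)$ depends on $R$ but not on $N$.
\end{lemma}

\begin{proof}
Let $\|f\|_p=1$, and let $\mu_1<\dots<\mu_M$ be the points of $\Lambda$ in $[N,RN]$. They are $\delta N$-separated, and $M\le1+R/\delta$. By \eqref{hilbert}, the parts of $f$ below $\mu_1$ and from $\mu_M$ onwards contribute $O(p')=o(1)B$. We may therefore assume that $M\ge2$ and consider only the intervals $[\mu_j,\mu_{j+1})$.

Put $w:=\delta N/p'$. Let $\phi_w\ge0$ be the Fej\'er kernel with $\widehat\phi_w(n)=(1-|n|/w)_+$. Then $\chi_{\N_0}=\zeta+\frac12s\widehat\phi_w$, where $s$ is as in \eqref{hilbert} and $\zeta$ is the ramp that rises linearly from $0$ at $-w$ to $1$ at $w$. Define
$$ m_j(n):=\zeta(n-\mu_j)-\zeta(n-\mu_{j+1}),\qquad v_j:=\phi_w*(e_{-\mu_j}f),\qquad u_j:=T_sv_j. $$
We obtain
\begin{equation}\label{split}
P_{[\mu_j,\mu_{j+1})}f=T_{m_j}f+\tfrac12\big(e_{\mu_j}u_j-e_{\mu_{j+1}}u_{j+1}\big).
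\end{equation}

\textbf{Step 1: the smooth part.} We have $m_j\ge0$ and $\sum_jm_j\le1$. So $f\mapsto(T_{m_j}f)_j$ is a contraction on $L^2$, and its vector-valued kernel $\kappa$ satisfies $\|\kappa\|_2^2\lesssim RN$. Since $\sum_n|\partial\zeta(n)|^2\le1/(2w)$, we also have $\|(1-e_1)\kappa\|_2^2\lesssim M/w$. Hence
$$ \|\kappa\|_1\lesssim w^{-1/2}\big\|(1+w|1-e_1|)\kappa\big\|_2\lesssim(Rp'/\delta)^{1/2}. $$
By the Riesz--Thorin theorem,
$$ \|(T_{m_j}f)_j\|_p\lesssim(Rp'/\delta)^{1/p-1/2}\le(R/p')^{1/2}B=o(1)B. $$

\textbf{Step 2: the size of $u=(u_j)_j$.} Consider the linear map $f\mapsto v=(v_j)_j$ on all analytic functions. It is a contraction on $H^2_A(\T)$, because $2w\le\delta N$. For fixed $x$, the number $v_j(x)$ is the Fourier coefficient at $\mu_j+\lfloor w\rfloor$ of the analytic function $e_{\lfloor w\rfloor}\phi_w(x-\cdot)f$. These shifted frequencies have ratio at least $1+\delta/(1+\delta)$. Lemma \ref{paley} therefore gives
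$$ |v(x)|\le(1+o(1))\,\delta^{-1/2}\,(\phi_w*|f|)(x). $$
So the map has norm at most $(1+o(1))\delta^{-1/2}$ on $H^1_A(\T)$. By Lemma \ref{interp} and \eqref{hilbert},
\begin{equation}\label{u}
\|u\|_p\le(1+2p'/\pi)\|v\|_p\le\big(2/\pi+o(1)\big)B.
\end{equation}

\textbf{Step 3: averaging the cross terms.} For $a\in\mathbb C^M$ put
$$ \Phi(x,a):=\frac12\Big(\sum_{j<M}\big|e^{i\mu_jx}a_j-e^{i\mu_{j+1}x}a_{j+1}\big|^2\Big)^{1/2}. $$
This is a seminorm in $a$, and $\Phi(x,a)\le|a|$. By dilating a fixed Schwartz density, choose a probability measure $\nu$ on $\mathbb R$ whose Fourier transform vanishes for $|\xi|\ge\delta N$ and for which $\int t^2d\nu\lesssim(\delta N)^{-2}$. Then
$$ \int\Phi(x+t,a)^2\,d\nu(t)\le\tfrac12|a|^2. $$
The spectrum of $u$ lies in $(-w,w)$, so $\|u(\cdot+t)-u\|_p\lesssim w|t|\,\|u\|_p$ by Bernstein's inequality. Translation invariance and the assumption $p\le2$ now give
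\begin{align*}
\|\Phi(x,u(x))\|_p&=\|\Phi(x+t,u(x+t))\|_{L^p(dx\,d\nu)}\\
&\le\|\Phi(x+t,u(x))\|_{L^p(dx\,d\nu)}+\|u(x+t)-u(x)\|_{L^p(dx\,d\nu)}\\
&\le\big(2^{-1/2}+C/p'\big)\|u\|_p.
\end{align*}
Together with \eqref{split}, \eqref{u} and Step 1, this proves the lemma.
\end{proof}

\subsection{The upper bound in (ii)}
Fix a power of two $A\ge4$, and allow the terms $o(1)$ to depend on $A$. Assume that $p\le4/3$ and $\delta\le1/2$. We shall prove that
\begin{equation}\label{goal}
\|S_\Lambda(gh)\|_p\le\big(\sqrt2/\pi+CA^{-1/4}+o(1)\big)B
\end{equation}
for analytic polynomials with $\|g\|_{2p},\|h\|_{2p}\le1$. By factorisation and density, the same bound then holds for $\cN_p(\Lambda)$. As $A$ is arbitrary, this gives $\limsup C(p,\rho)\le\sqrt2/\pi$.

\textbf{Step 1: separating the blocks.} For $0\le i<A$, let $Y_i$ be the union of the intervals $[A^a,A^{a+1})$ with $a\ge0$ and $a\equiv i\pmod A$. By \eqref{LP} we can choose $i$ so that
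$$ \|P_{Y_i}g\|_{2p}+\|P_{Y_i}h\|_{2p}\lesssim A^{-1/4}. $$
Put $\widetilde g:=g-P_{Y_i}g$ and $\widetilde h:=h-P_{Y_i}h$. By H\"older's inequality and part (i),
$$ \|S_\Lambda(gh-\widetilde g\widetilde h)\|_p\lesssim A^{-1/4}B. $$
Let $N_b:=A^{i+1+bA}$ for $b\ge0$. The set $\N_0\setminus Y_i$ is the union of the blocks
$$ G_{-1}:=[0,N_0/A),\qquad G_b:=[N_b,N_{b+1}/A)\quad(b\ge0). $$
Write $g_b:=P_{G_b}g$ and $g_{<b}:=P_{[0,N_b/A)}\widetilde g$, and similarly for $h$. Then
$$ \widetilde g\widetilde h=g_{-1}h_{-1}+\sum_{b\ge0}g_{<b}h_b+\sum_{b\ge0}g_bh_{<b}+\sum_{b\ge0}g_bh_b. $$
The first term has degree less than $2A^A$ and $L^1$ norm at most $1$. Hence
$$ \|S_\Lambda(g_{-1}h_{-1})\|_p\le\|g_{-1}h_{-1}\|_2\le(2A^A)^{1/2}=o(1)B. $$

\textbf{Step 2: products of different blocks.} Cut each $G_b$, $b\ge0$, into intervals $J$ of length $N_b/A$, and put $F_J:=g_{<b}P_Jh$. The spectrum of $F_J$ lies in the interval $J^+\subseteq[N_b,N_{b+1})$ that has the same left endpoint as $J$ and twice its length. Points of $\Lambda$ in $J^+$ are $\delta N_b$-separated, so
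$$ \#(\Lambda\cap J^+)\le1+\frac2{A\delta}. $$
By \eqref{max} and \eqref{rdf},
$$ \|(F_J)_J\|_p\le\big\|\sup_b|g_{<b}|\big\|_{2p}\,\|(P_Jh)_J\|_{2p}\lesssim1. $$
The intervals $J^+$ fall into two families of disjoint intervals. For each family, add the endpoints of its intervals to $\Lambda$ and apply \eqref{refine}. Then \eqref{count} gives
\begin{align*}
\Big\|S_\Lambda\Big(\sum_bg_{<b}h_b\Big)\Big\|_p&\lesssim\Big\|\Big(\sum_J(S_{\Lambda\cap J^+}F_J)^2\Big)^{1/2}\Big\|_p\\
&\lesssim p'\Big(1+\frac2{A\delta}\Big)^{1/p-1/2}\le\Big(\delta+\frac2A\Big)^{1/4}B.
\end{align*}
By symmetry, the same bound holds for $\sum_bg_bh_{<b}$.

\textbf{Step 3: the diagonal.} Put $f_b:=g_bh_b$ and $D:=\sum_{b\ge0}f_b$. The Cauchy--Schwarz inequality and \eqref{LP} give $\|D\|_p\lesssim1$ and
\begin{equation}\label{diag}
\sum_b\|f_b\|_p^p\le\Big(\sum_b\|g_b\|_{2p}^{2p}\Big)^{1/2}\Big(\sum_b\|h_b\|_{2p}^{2p}\Big)^{1/2}\le1+o(1).
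\end{equation}
The spectrum of $f_b$ lies in $[2N_b,2N_{b+1}/A)$. Call $I\in\cI(\Lambda)$ \emph{long} if it meets at least two of these intervals, and let $E$ be the set of finite endpoints of the long intervals. No long interval is contained in a dyadic block. So $E$ can contain only the first and the last point of $\Lambda$ in each dyadic block, and $\sigma_E\le2$. Moreover,
$$ (S_\Lambda D)^2\le(S_ED)^2+\sum_b(S_\Lambda f_b)^2. $$
We use \eqref{order}, the inclusion $\ell^p\subseteq\ell^2$, Lemma \ref{block} with $R=A^A$, and \eqref{diag}, to get
$$ \|S_\Lambda D\|_p\le Cp'+\Big(\sum_b\|S_\Lambda f_b\|_p^p\Big)^{1/p}\le\big(\sqrt2/\pi+o(1)\big)B. $$
This proves \eqref{goal}.

\subsection{Optimality of the constant}
Let $\Lambda=\Gamma_\rho$. We test on the extremal functions of Carleman's inequality. For a large index $J$, put
$$ N:=\lambda_J,\qquad r:=e^{-1/N},\qquad f:=\frac{1-r^2}{(1-re_1)^2}. $$
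Then $\|f\|_1=1$ and $\|f\|_\infty\le3N$, so $\|f\|_p\le(3N)^{1/p'}$. Since $|1-e_1|\le2|1-re_1|$, we also have $\|(1-e_1)f\|_p\lesssim p'N^{1/p'-1}$. Divide \eqref{V} by $|x|$ and take the $L^p$ norm over $p'/(\delta N)\le|x|\le\pi$. The function $V_\Lambda f$ is even, so the substitution $y=\delta Nx$ gives
\begin{equation}\label{low}
\delta^{1/p'}\Big(\frac1\pi\int_{p'}^{\pi\delta N}V_\Lambda f\Big(\frac y{\delta N}\Big)^p\frac{dy}{y^p}\Big)^{1/p}\le(3^{1/p'}+C\delta)\,\cN_p(\Gamma_\rho).
\end{equation}

Keep $p$ and $\rho$ fixed and let $J\to\infty$. For each $j\in\Z$ we have $\lambda_{J+j}/N\to\rho^j$. Since $\widehat f(n-1)=(1-r^2)nr^{n-1}$, it follows that $\widehat f(\lambda_{J+j}-1)\to\varphi(\rho^j)$, where $\varphi(t):=2te^{-t}$. Put
$$ U(y)^2:=\sum_{j\in\Z}\big|\varphi(\rho^{j+1})e^{i\rho^jy}-\varphi(\rho^j)\big|^2, $$
and let $\nu$ be the probability measure on $[p',\infty)$ with density proportional to $y^{-p}$. By Fatou's lemma, \eqref{low} yields
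\begin{equation}\label{low2}
\delta^{1/p'}\Big(\frac{(p')^{1-p}}{\pi(p-1)}\Big)^{1/p}\|U\|_{L^p(\nu)}\le(3^{1/p'}+C\delta)\,\cN_p(\Gamma_\rho).
\end{equation}

Now let $(p,\rho)\to(1,1)$. We have $U^2=2\sum_j\varphi(\rho^j)^2-2\operatorname{Re}X$, where
$$ X(y):=\sum_ja_je^{i\rho^jy},\qquad a_j:=\varphi(\rho^j)\varphi(\rho^{j+1}). $$
The Riemann sums $\delta\sum_j\varphi(\rho^j)^2$ tend to $\int_0^\infty\varphi(t)^2\,dt/t=1$. Also $\sum_ja_j\lesssim1/\delta$ and $a_j\lesssim\min\{1,(\rho^{j+1}-\rho^j)/\delta\}$. Hence, for fixed $l$, the $a_j$ with $|\rho^j-\rho^l|\le(p')^{-1/2}$ have sum $O(1+\delta^{-1}(p')^{-1/2})$. The density of $\nu$ decreases on $[p',\infty)$ and is at most $1/p'$, so $|\int e^{i\xi y}d\nu(y)|\le2/(p'|\xi|)$. Expanding the square, we obtain
$$ \delta^2\int|X|^2\,d\nu\lesssim\delta+(p')^{-1/2}. $$
Thus $\|\delta U^2-2\|_{L^2(\nu)}\to0$, and $\|U\|_{L^p(\nu)}=(1+o(1))\sqrt{2/\delta}$. The middle factor on the left of \eqref{low2} is $(1+o(1))p'/\pi$. Therefore $\cN_p(\Gamma_\rho)\ge(\sqrt2/\pi+o(1))B$, and Theorem \ref{main} is proved.

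\section{Proof of Theorem \ref{main2}}\label{proof2}

We need the sharp joint dependence on $q$ and $\sigma$ in Zygmund's inequality. It follows from a standard differential inequality for the heat flow.

\begin{lemma}\label{zyg}
Let $\sigma\ge1$, and suppose that $F\subseteq\Z$ has at most $\sigma$ points in each set $\{2^l\le|n|<2^{l+1}\}$. Then $K_q(F)\lesssim\sqrt q\,\sigma^{1/2-1/q}$ for $2\le q<\infty$.
\end{lemma}

\begin{proof}
Let $g\ne0$ be a polynomial with spectrum in $F$, and put $u:=\sum_ne^{-tn^2}\widehat g(n)e_n$. Integration by parts and H\"older's inequality give
$$ -\frac d{dt}\|u\|_q^q\le q(q-1)\int|u|^{q-2}|u_x|^2\le q(q-1)\|u\|_q^{q-2}\|u_x\|_q^2. $$
Hence
$$ \|g\|_q^2\le|\widehat g(0)|^2+2(q-1)\int_0^\infty\|u_x\|_q^2\,dt. $$
Let $\psi(y):=|y|e^{-y^2}\le1$. Then $\sum_{n\in F}\psi(\sqrt t\,n)\lesssim\sigma$. By the Hausdorff--Young and H\"older inequalities,
$$ t\|u_x\|_q^2\le\big\|\psi(\sqrt t\,n)\widehat g(n)\big\|_{\ell^{q'}}^2\lesssim\sigma^{1-2/q}\sum_n\psi(\sqrt t\,n)|\widehat g(n)|^2. $$
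Since $\int_0^\infty\psi(\sqrt t\,n)\,dt/t\lesssim1$, the lemma follows.
\end{proof}

Suppose that $\sigma:=\sigma_\Lambda<\infty$, and let $E:=\Lambda\cup(1-\Lambda)$. Then $S^{(\Lambda)}(f)\le\sqrt2\,S_Ef$ for all $f$. Every set $E^{[k]}$ satisfies the hypothesis of Lemma \ref{zyg} with $C\sigma$ in place of $\sigma$. Choose $r$ with $r'=2p'$, so that $p-r\ge1/(2p')$. For the single set $E$ we get $\mathbf Z_{r'}\lesssim\sqrt{p'}\,\sigma^{1/r-1/2}$. For $p\le3/2$, inequality \eqref{marc} with $v=2$ and $t=\sigma^{1/2}$ gives $\|S_Ef\|_p^p\lesssim(p')^{1+r/2}\sigma^{1-p/2}\|f\|_p^p$. Consequently,
\begin{equation}\label{Lp}
\|S^{(\Lambda)}\|_{L^p(\T)\to L^p(\T)}\lesssim(p')^{3/2}\sigma_\Lambda^{1/p-1/2}.
\end{equation}
The Riesz--Thorin theorem extends \eqref{Lp} to $3/2\le p\le2$. This proves the upper bound.

For the lower bound, let $\Lambda=\Gamma_\rho$ and $\delta:=\rho-1$, and let $N$ be large. Take a de la Vall\'ee Poussin kernel $f$ with $\widehat f(n)=1$ for $|n|\le2^{p'+1}N$ and $\|f\|_p\lesssim N^{1/p'}$. There are $\gtrsim p'/\delta$ indices $j$ with $N\le\lambda_{j-1}<\lambda_j\le2^{p'+1}N$. For each of them, $\ell_j:=\lambda_j-\lambda_{j-1}\ge\delta N$ and
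$$ \Delta_j^{(\Lambda)}(f)(x)=\frac{\sin((\lambda_j-\frac12)x)-\sin((\lambda_{j-1}-\frac12)x)}{\sin(x/2)}. $$
Since $\lambda_j\le2\lambda_{j-1}$, the four frequencies of the numerator are $\ell_j$-separated. Its square, and hence its modulus, therefore has mean $\gtrsim1$ on every interval of length at least $C/\ell_j$. Summing over dyadic ranges of $x$ gives $\|\Delta_j^{(\Lambda)}(f)\|_p\gtrsim p'\ell_j^{1/p'}$ once $N$ is large enough. By \eqref{mink}, the norm of $S^{(\Gamma_\rho)}$ is $\gtrsim(p'/\delta)^{1/2}p'\delta^{1/p'}$, as required.

\section{Proof of Theorem \ref{general}}\label{proof3}

\subsection{Upper bounds}
By Lemma \ref{reduce}, it suffices to bound $\bS$ for finitely many of the sets $E_i:=\Lambda\cap[2^{i-1},2^{i+1})$. They satisfy $\mathbf Z_q\le2Z_q(\Lambda)$ and $\#E_i\le2\sigma_\Lambda$. Proposition \ref{weak} gives the upper bound in (i). For any family of sets, \eqref{marc} with $r'=2p'$, $v=3$ and $t=1$ gives
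\begin{equation}\label{Z2}
\|\bS f\|_p\lesssim p'\,\mathbf Z_{2p'}\|f\|_p,
\end{equation}
and hence the first upper bound in (ii).

For (iii), split $f$ at the two heights $\alpha$ and $t\alpha$, where $t:=(2\sigma_\Lambda)^{p'}$. Use the $L^3$ bound for the small part, and Proposition \ref{weak} in $L^p$ and in $L^1$ for the middle and the large part, respectively. This gives
$$ \|\bS f\|_p^p\lesssim\big(1+\mathbf Z_{p'}^p\log t+p'\sigma_\Lambda^{1/2}t^{1-p}\big)\|f\|_p^p\lesssim p'\,\mathbf Z_{p'}^p\log(2\sigma_\Lambda)\|f\|_p^p. $$

It remains to prove the second upper bound in (ii). Put $W:=W_{2p'}(\Lambda)$, $L:=\lceil p'\rceil$, and
$$ E_i':=2^L\big(E_i^{[L]}-\{0,1\}\big),\qquad F_i:=E_i\cup E_i'. $$
For $k\le L$ the set $(E_i')^{[k]}$ is a dilate of $E_i^{[L]}-\{0,1\}$, and for $k\ge L$ it is contained in $E_i^{[k]}-\{0,1\}$. Hence $K_{2p'}((E_i')^{[k]})\lesssim W/p'$ for all $k$, and $K_{p'}(F_i^{[k]})\lesssim W/(k+1)$ for $k\le L$.

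Each interval of $\cI(E_i)$ is a union of at most three intervals of $\cI(F_i)$, so we may replace $E_i$ by $F_i$. The intervals of $\cI(F_i)$ that are longer than $2^L$ belong to $\cI(E_i')$. By \eqref{Z2}, they contribute $O(W)\|f\|_p$. For each remaining interval write
$$ \chi_I=\chi_I\theta_0+\sum_{k=1}^L\chi_I(\theta_k-\theta_{k-1})+\chi_I(1-\theta_L),\qquad\theta_k:=\big(1-2^{-k}\dist(\cdot,F_i)\big)_+. $$
Assign to these terms the levels $0$, $k$ and $L$, respectively. As $I$ and $i$ vary, a term of level $k$ defines a vector-valued symbol $m$. Both $m$ and $2^k\partial m$ are $k$-localised with respect to the sets $F_i$, because $\theta_0=\chi_{F_i}$ and every $\theta_k$ equals $1$ on $F_i$. By Lemma \ref{local}, the norms of the corresponding operators add up to at most $C\sum_{k\le L}W/(k+1)\lesssim W\log p'$.

\subsection{Lower bounds}
Fix $k<n$ such that $E:=\Lambda_{(n)}$ is non-empty, and put $K:=K_{p'}(E^{[k]})$. By duality there is a function $G$ with
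$$ \|G\|_p\lesssim1,\qquad\sum_{l\in E^{[k]}}|\widehat G(l)|^2\gtrsim K^2. $$
Since $E^{[k]}\subseteq[2^{n-k},2^{n-k+1}]$, we may convolve $G$ with $\omega_{n-k}+\omega_{n-k+1}$. We may also project it onto a suitable residue class modulo $4$. So we can assume that $G$ is a polynomial whose spectrum lies in $[2,\infty)$ and in a single residue class.

\textbf{The weak-type norm.} We have $S_\Lambda(f(2^k\cdot))(x)=(S_{\Lambda^{[k]}}f)(2^kx)$. So the weak-type norm of $S_\Lambda$ on $H^p_A(\T)$ is at least that of $S_{\Lambda^{[k]}}$. Take $f:=e_{-1}G$, and let $c$ be the vector $(\widehat G(l))_{l\in\Lambda^{[k]}}$. The function $V:=V_{\Lambda^{[k]}}f$ satisfies $\|V\|_2^2=2|c|^2$ and $V\le2|c|$. Hence $V\ge|c|\gtrsim K$ on a set of measure at least $1/3$. By \eqref{V}, the weak-type norm is $\gtrsim K$.

\textbf{The strong-type norm.} We claim that
\begin{equation}\label{claim}
\cN_p(\Lambda)\gtrsim\min\{p',k+1\}K.
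\end{equation}
By the weak-type bound we may assume that $k\ge2$. For each $l\in E^{[k]}$ in the chosen residue class, pick one $\xi_l\in E$ with $\lceil2^{-k}\xi_l\rceil=l$. These points form a $2^k$-separated set $F$. By \eqref{refine}, the norm of $S_F$ on $H^p_A(\T)$ is $O(\cN_p(\Lambda))$.

Fix $\psi\in C_c^\infty((-2,1))$ with $\psi=1$ on $[-1,0]$. Define $\phi$ by $\widehat\phi(\xi):=\psi(2^{-k}\xi)$, and put $f(x):=G(2^kx)\phi(x)$. Then $f$ is analytic and $\widehat f(\xi_l-1)=\widehat G(l)$. Since $|\phi(x)|\lesssim2^k(1+2^k|x|)^{-3}$ for $|x|\le\pi$,
$$ \|f\|_p+2^k\|(1-e_1)f\|_p\lesssim2^{k/p'}. $$
Let $c:=(\widehat f(\xi-1))_{\xi\in F}$, so that $|c|\gtrsim K$ and $V_Ff\le2|c|$. If $|\ell|\ge2^k$, the mean of $e_\ell$ over an interval of length at least $2^{2-k}$ has modulus at most $1/2$. So the mean of $(V_Ff)^2$ over such an interval is at least $|c|^2$, and the mean of $(V_Ff)^p$ is $\gtrsim K^p$. Therefore
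$$ \int_{2^{2-k}}^2\frac{V_Ff(x)^p}{x^p}\,dx\gtrsim K^p\sum_{j=0}^{k-2}2^{j(p-1)}\gtrsim K^p\min\{p',k+1\}\,2^{k(p-1)}. $$
By \eqref{V}, the left-hand side is $O(\cN_p(\Lambda)^p\,2^{k(p-1)})$. This proves \eqref{claim}.

If $k\ge n$ or $\Lambda_{(n)}=\emptyset$, then $K_{p'}(\Lambda_{(n)}^{[k]})\le\sqrt2$. The weak-type norm is at least $1$. As $\Lambda$ is infinite, \eqref{claim} with $k=\lceil p'\rceil$ and a large $n$ also gives $\cN_p(\Lambda)\gtrsim p'$. These two facts cover the remaining pairs $(n,k)$, and (i)--(iii) are proved.

\subsection{Optimality of the logarithm}
Fix $p\in(1,2)$ and put $q:=p'$. In this subsection constants may depend on $p$. For large $R$ let
$$ \ell_i:=\lceil Ri^{-q/2}\rceil\quad(1\le i\le R^{2/q}),\qquad\mathcal C:=\{0,\ell_1,\ell_1+\ell_2,\dots\}. $$
Then $\mathcal C\subseteq[0,2^m)$ for some $2^m\sim R$. For $0\le k\le m$ write $H:=2^{m-k}$. Apart from its first $\lceil H^{2/q}\rceil$ points, $\mathcal C$ lies in an interval of length $O(2^kH^{2/q})$. Hence $\#\mathcal C^{[k]}\lesssim H^{2/q}$.

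Let $M\sim R^{5/(q-2)}$ be a power of two. For $0\le a<M$ choose independent integers $t_a$, uniformly distributed in $(2a2^m,(2a+1)2^m]$, and let $\mathcal T:=\{t_a\}$. Then $\lceil2^{-k}t_a\rceil$ is uniformly distributed in $(2aH,(2a+1)H]$. Let $U_k$ be the union of these intervals, and put
$$ Y_k:=\sum_{\xi\in\mathcal T^{[k]}}e_\xi-H^{-1}\sum_{\xi\in U_k}e_\xi. $$
Each value $Y_k(x)$ is a sum of $M$ independent variables with mean zero and modulus at most $2$. Apply Hoeffding's inequality at $O(MR)$ equally spaced points, and then Bernstein's inequality for the derivative. We obtain a choice of $\mathcal T$ with $\|Y_k\|_\infty\lesssim(M\log R)^{1/2}$ for all $k\le m$. Also $|\widehat{Y_k}|\le1$. As in the Stein--Tomas argument, interpolation between $L^1\to L^\infty$ and $L^2\to L^2$ gives
\begin{align*}
K_q(\mathcal T^{[k]})^2=\|P_{\mathcal T^{[k]}}\|_{L^p\to L^q}&\le H^{-1}(MH)^{1-2/q}+\|Y_k\|_\infty^{1-2/q}\\
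&\lesssim M^{1-2/q}H^{-2/q}.
\end{align*}
The last step uses the choice of $M$.

Let $2^n:=2^{m+1}M$ and
$$ E:=2^n+\mathcal T+\mathcal C\subseteq[2^n,2^{n+1}),\qquad\Lambda:=E\cup\{2^l:l>n\}. $$
Then $\Lambda$ is lacunary and $\log(2\sigma_\Lambda)\sim\log R$. For $k\le m$, the set $E^{[k]}$ is covered by $2\#\mathcal C^{[k]}$ translates of $\mathcal T^{[k]}$. For $k>m$, it has at most $M+1$ points. In both cases $K_q(E^{[k]})^2\lesssim M^{1-2/q}$. Thus $Z_q(\Lambda)\lesssim M^{1/2-1/q}$.

Now take $f:=\omega_n+\omega_{n+1}$, so that $\widehat f=1$ on $[2^n,2^{n+1}]$ and $\|f\|_p\lesssim(MR)^{1/q}$. The translates $t_a+\mathcal C$ lie in disjoint intervals, and therefore
$$ S_\Lambda f(x)^2\ge M\sum_i\Big|\frac{\sin(\ell_ix/2)}{\sin(x/2)}\Big|^2. $$
Let $1/R\le x\le c_p$, where $c_p>0$ is small, and put $i_0:=(2Rx)^{2/q}$. For $i_0\le i\le2i_0$ we have $1/x\lesssim\ell_i\le1/x$, so the $i$-th term is $\gtrsim x^{-2}$. Hence $S_\Lambda f(x)\gtrsim M^{1/2}R^{1/q}x^{-1/p}$. Integrating, we get
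$$ \cN_p(\Lambda)\gtrsim M^{1/2-1/q}\log^{1/p}R\gtrsim Z_q(\Lambda)\log^{1/p}(2\sigma_\Lambda). $$
This completes the proof of Theorem \ref{general}.

\subsection{Proof of Corollary \ref{gap}}
The first assertion follows from \eqref{order} and the bound $\cN_p(\Lambda)\gtrsim p'$. Suppose that $\sigma_\Lambda=\infty$, and put $k:=\lceil p'\rceil$. Since $\#\Lambda_{(n)}^{[k]}\ge2^{-k}\#\Lambda_{(n)}$, some $\Lambda_{(n)}^{[k]}$ contains a set $F$ of $k$ points. It is classical that $K_{p'}(F)\gtrsim\sqrt k$; compare \cite{Rudin}. Indeed, by the pigeonhole principle, the set where $\cos(\xi x)\ge1/2$ for all $\xi\in F$ has measure at least $6^{-k}$, and so $\|\sum_{\xi\in F}e_\xi\|_{p'}\gtrsim k$. Theorem \ref{general}(ii) now gives $\cN_p(\Lambda)\gtrsim(p')^{3/2}$.

For $\Lambda=\{2^a+2^b:a>b\ge0\}$, each $\Lambda_{(n)}^{[k]}$ is a translate of a set of powers of two. Lemma \ref{zyg} gives $Z_q(\Lambda)\lesssim\sqrt q$, and Theorem \ref{general}(ii) gives $\cN_p(\Lambda)\lesssim(p')^{3/2}$.

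\section{Higher-dimensional versions}\label{higher}

Let $S^{(\Lambda_1,\dots,\Lambda_d)}$ be the square function on $\T^d$ formed with the projections $\Delta_{j_1}^{(\Lambda_1)}\otimes\dots\otimes\Delta_{j_d}^{(\Lambda_d)}$. Its norm was estimated for lacunary sequences in \cite{BRS,Bakas}. The Gaussian method of Marcinkiewicz and Zygmund transfers all of the strong-type results above without any loss in the constants.

\begin{theo}
For $1<p\le2$, the norm of $S^{(\Lambda_1,\dots,\Lambda_d)}$ from $H^p_A(\T^d)$ to $L^p(\T^d)$ equals $\prod_{n=1}^d\cN_p(\Lambda_n)$. Its norm on $L^p(\T^d)$ is likewise the product of the one-dimensional norms. In particular, as $(p,\rho_1,\dots,\rho_d)\to(1,\dots,1)$, the supremum of the first norm over $\rho_{\Lambda_n}\ge\rho_n$ is
$$ \Big(\frac{\sqrt2}{\pi}+o(1)\Big)^d\frac1{(p-1)^d}\prod_{n=1}^d(\rho_n-1)^{1/2-1/p}. $$
\end{theo}

\begin{proof}
Products of functions of one variable give the lower bounds. For the upper bounds, let $\gamma_i$ be independent, identically distributed, rotation-invariant complex Gaussians with $\mathbb E|\gamma_i|^p=1$. Then $\mathbb E|\sum_i\gamma_ia_i|^p=|a|^p$ for scalars $a_i$. For finitely many vectors $v_i\in\ell^2$ one has
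$$ \mathbb E\Big|\sum_i\gamma_iv_i\Big|^p\ge\Big(\sum_i|v_i|^2\Big)^{p/2}. $$
Indeed, by unitary invariance we may take the $v_i$ orthogonal, and then the inequality follows from the concavity of $t^{p/2}$. Hence, for analytic polynomials $f_i$,
$$ \big\|(S^{(\Lambda)}(f_i))_i\big\|_p^p\le\mathbb E\Big\|S^{(\Lambda)}\Big(\sum_i\gamma_if_i\Big)\Big\|_p^p\le\cN_p(\Lambda)^p\,\|(f_i)_i\|_p^p. $$
Apply this in each variable in turn and use Fubini's theorem. The proof on $L^p(\T^d)$ is the same, and the last assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
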